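# A short proof of the free energy formula for the random cluster model on regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bencs, Borbényi and Csikvári determined the free energy of the random cluster model with $q\ge2$ on regular graphs with few short cycles. We give a short proof of their theorem, with an explicit error bound. We cut the edges one at a time, replacing each edge by two unit vectors, and apply the AM–GM inequality when no edges remain. For deterministic graphs, the only result we quote is the FKG inequality.

## 1. Introduction

For a finite simple graph $G=(V,E)$ let
$$Z_G(q,w)=\sum_{A\subseteq E}q^{k(A)}w^{|A|},$$
where $k(A)$ is the number of components of $(V,A)$. Fix an integer $d\ge1$ and real numbers $q\ge2$ and $w\ge0$. Put $\mu_1=1$, $\mu_0=q-1$ and
$$x_1=\Big(\sqrt{1+\tfrac wq},\ \sqrt{\tfrac{(q-1)w}{q}}\Big),\qquad x_0=\Big(\sqrt{1+\tfrac wq},\ -\sqrt{\tfrac{w}{q(q-1)}}\Big).$$
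Define
$$\Phi=\max_{y\in\mathbb R^2,\ |y|=1}\ \big[\mu_1(x_1\cdot y)^d+\mu_0(x_0\cdot y)^d\big].$$
Writing $y=(\cos t,\sin t)$ shows that this is exactly the constant $\Phi_{d,q,w}$ of [1].

Let $v(G)$ and $e(G)$ be the numbers of vertices and edges of $G$, and let $L(G,g)$ be the number of cycles of length less than $g$. A sequence $(G_j)$ has *essentially large girth* if $L(G_j,g)/v(G_j)\to0$ for every $g$.

**Theorem 1** (Bencs, Borbényi and Csikvári [1, Theorem 1.1]). *If $(G_j)$ is an essentially large girth sequence of $d$-regular graphs, then*
$$\lim_{j\to\infty}\frac{1}{v(G_j)}\ln Z_{G_j}(q,w)=\ln\Phi .$$
*The same holds with probability one for a sequence of random $d$-regular graphs.*

### Previous results and proofs

Dembo and Montanari [6] settled the case $q=2$. For integer $q$, Dembo, Montanari and Sun [7] treated all $w$ outside an interval, and Dembo, Montanari, Sly and Sun [8] treated all $w$ when $d$ is even. Helmuth, Jenssen and Perkins [11] treated large real $q$ under an expansion hypothesis.

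I know of two proofs of the full theorem. Both begin with the approximation of $Z_G$ by a two-spin model, which was found in [1].

- The proof carried out in [1] obtains convergence from a Lee–Yang theorem and the convergence of zero distributions. It identifies the limit using the first moment computation of [8] for random regular graphs.
- A shorter route is pointed out in [1] and was extended to external fields by Can and van der Hofstad [3]. It turns the two-spin model into an Ising model, following Sly and Sun [15], and then quotes the theorem of [6]. That theorem rests on correlation inequalities, on the agreement of the free and plus solutions of the tree recursion in a positive field, and on differentiating the Bethe functional along its fixed point.

Both routes then need a further argument to identify the Bethe free energy with $\ln\Phi$.

### What is new

We prove the upper bound, which is the difficult half, by a direct argument on the given finite graph. It needs no infinite tree, fixed point equation, Bethe functional, complex zeros or first moment formula. It does not distinguish between phases, and it produces $\Phi$ in the form defined above.

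The argument also gives an explicit error bound. Let $\ell(e)$ be the length of a shortest cycle of $G$ through the edge $e$, with $\ell(e)=\infty$ if there is none. Put
$$\tau=\sum_{e\in E}\frac1{\ell(e)}.$$

**Theorem 2.** *Every $d$-regular graph $G$ on $n$ vertices satisfies*
$$0\ \le\ \frac1n\ln Z_G(q,w)-\ln\Phi\ \le\ \frac\tau n\ln q+\sqrt{8w(1+w)\,\frac\tau n}.$$

Sections 2 and 3 give brief, complete proofs of two steps due to [1], the two-spin approximation and the lower bound. Section 4 contains the new argument. Section 5 deduces Theorem 1.

## 2. Reduction to two spins

Direct computation gives
$$x_i\cdot x_j=1+\frac{w}{\mu_i}\mathbf 1_{\{i=j\}}\qquad(i,j\in\{0,1\}).\tag{1}$$
The two-spin partition function of [1] is
$$Y=\sum_{\sigma\in\{0,1\}^V}\ \prod_{v\in V}\mu_{\sigma_v}\prod_{uv\in E}(x_{\sigma_u}\cdot x_{\sigma_v}).$$

**Lemma 3.** $\ Y\le Z_G(q,w)\le q^{\tau}\,Y$.

*Proof.* Expand the product over edges using (1). In the term indexed by $A\subseteq E$, the spins must be constant on each component $C$ of $(V,A)$. Hence
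$$Y=\sum_{A\subseteq E}w^{|A|}\prod_{C}\Big(1+(q-1)^{v(C)-e(C)}\Big).$$
The factor of $C$ equals $q$ if $C$ is a tree. Otherwise it lies in $[1,2]\subseteq[1,q]$. At most $\tau$ components are not trees, because the edges of any cycle contribute at least $1$ to $\tau$. ∎

Versions of this comparison also appear in [3, 9].

## 3. The lower bound

The next proof is the rotation argument of [1] in probabilistic form. It goes back to the loop series of [5, 16].

**Lemma 4.** $\ Y\ge\Phi^n$.

*Proof.* Since $x_0\cdot x_1>0$, there is an orthonormal basis in which both vectors have positive coordinates. In this basis, replacing the coordinates of a maximizer by their absolute values gives another maximizer. So $\Phi$ is attained at a unit vector $y$ with $a_i:=x_i\cdot y>0$ for $i=0,1$.

Let $y^\perp$ be a unit vector orthogonal to $y$, and put $b_i=x_i\cdot y^\perp$. Let $\xi$ be a random variable equal to $b_i/a_i$ with probability $\mu_ia_i^d/\Phi$. The derivative along the unit circle vanishes at the maximizer, so $\sum_i\mu_ia_i^{d-1}b_i=0$. That is, $\mathbb E\xi=0$.

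Take independent copies $(\xi_v)_{v\in V}$ of $\xi$. Since $x_i\cdot x_j=a_ia_j+b_ib_j$ and $G$ is $d$-regular,
$$\frac{Y}{\Phi^{n}}=\mathbb E\prod_{uv\in E}(1+\xi_u\xi_v)=\sum_{A\subseteq E}\ \prod_{v\in V}\mathbb E\,\xi^{\deg_A(v)} .$$
After changing the sign of $y^\perp$ if necessary, the values of $\xi$ are $r$ and $-s$ with $r\ge s\ge0$. Then $\xi^2=(r-s)\xi+rs$, so by induction all moments of $\xi$ are nonnegative. Thus every term of the sum is nonnegative, and the term $A=\emptyset$ equals $1$. ∎

## 4. The upper bound

The idea is as follows. Delete an edge $uv$, and let $p_u,p_v$ be the means of $x_{\sigma_u},x_{\sigma_v}$ in the remaining system. If the two spins were independent, restoring the edge would multiply the partition function by $p_u\cdot p_v$. Attaching the unit vectors $p_u/|p_u|$ and $p_v/|p_v|$ to $u$ and $v$ instead would multiply it by $|p_u||p_v|$, which is at least as large. So the only possible loss comes from the covariance of the two spins. We show that this covariance is small on average over an external field.

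For a spanning subgraph $H$ of $G$ and vertex weights $f_v:\{0,1\}\to(0,\infty)$, let
$$Y(H,f)=\sum_{\sigma\in\{0,1\}^V}\ \prod_{v\in V}f_v(\sigma_v)\prod_{uv\in E(H)}(x_{\sigma_u}\cdot x_{\sigma_v}).$$
The normalized summands define a probability measure $\mathbb P_{H,f}$ on $\{0,1\}^V$.

**FKG inequality** [10]. *Let $\mathbb P$ be a strictly positive probability measure on $\{0,1\}^V$ with $\mathbb P(\sigma\vee\sigma')\,\mathbb P(\sigma\wedge\sigma')\ge\mathbb P(\sigma)\,\mathbb P(\sigma')$ for all $\sigma,\sigma'$. Then any two nondecreasing functions have nonnegative covariance.*

The hypothesis holds for $\mathbb P_{H,f}$ factor by factor, because $|x_0|^2|x_1|^2\ge(x_0\cdot x_1)^2$. In particular, any two spins have nonnegative covariance.

**Lemma 5.** *If $u$ and $v$ are at finite distance $R$ in $H$, then under $\mathbb P_{H,f}$,*
$$(R+1)\operatorname{Cov}(\sigma_u,\sigma_v)\le\sum_{z\in V}\operatorname{Cov}(\sigma_u,\sigma_z).$$

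*Proof.* Fix $r\in\{0,\dots,R\}$. Let $S$ be the set of vertices at distance $r$ from $u$ in $H$, and let $F=\mathbb E[\sigma_v\mid\sigma_S]$. Every path from $u$ to $v$ meets $S$, so $\sigma_u$ and $\sigma_v$ are conditionally independent given $\sigma_S$. Since $F$ depends only on $\sigma_S$ and takes values in $[0,1]$, the function $\sum_{z\in S}\sigma_z-F$ is nondecreasing. These two facts and FKG give
$$\operatorname{Cov}(\sigma_u,\sigma_v)=\operatorname{Cov}(\sigma_u,F)\le\sum_{z\in S}\operatorname{Cov}(\sigma_u,\sigma_z).$$
Now sum over $r$. ∎

Comparing a function with a sum of spins in this way is a device of Lebowitz [12] and Newman [13]. The use of separating sets is in the spirit of Simon [14]. Integrating over a field to control covariances, as we do next, is also a familiar device; see for example [4]. The key point here is that cutting an edge preserves monotonicity in the field, so that the cutting can be iterated.

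From now on the weights depend smoothly on a real parameter $h$. Call $f$ *admissible* if
$$\theta_z:=\frac{\partial}{\partial h}\ln\frac{f_z(1)}{f_z(0)}\ \ge\ 1\qquad\text{for all } z\in V\text{ and all }h.$$

**Lemma 6** (Cutting an edge). *Let $f$ be admissible and let $e=uv$ be an edge of $H$. There are unit vectors $y_u(h),y_v(h)$, each having positive inner product with $x_0$ and $x_1$, with the following property. Define*
$$\tilde f_z(i)=f_z(i)\,(x_i\cdot y_z)\ \text{ for } z\in\{u,v\},\qquad \tilde f_z=f_z\ \text{ otherwise}.$$
*Then $\tilde f$ is admissible, and for every $\delta>0$,*
$$\int_0^\delta\ln\frac{Y(H,f)}{Y(H-e,\tilde f)}\,dh\ \le\ \frac{4w(1+w)}{\ell(e)}.$$

*Proof.* All expectations refer to $\mathbb P_{H-e,f}$. Put $c=\operatorname{Cov}(\sigma_u,\sigma_v)\ge0$. For $z\in\{u,v\}$ put
$$m_z=\mathbb E\sigma_z,\qquad p_z=\mathbb E x_{\sigma_z}=(1-m_z)x_0+m_zx_1,\qquad y_z=\frac{p_z}{|p_z|}.$$
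By (1),
$$x_1\cdot p_z=1+wm_z,\qquad x_0\cdot p_z=1+\frac{w(1-m_z)}{q-1}.\tag{2}$$
In particular $p_z\ne0$, and $y_z$ is smooth in $h$. Since $|p_z|\le\max_i|x_i|=\sqrt{1+w}$, we also have
$$x_i\cdot y_z\ge(1+w)^{-1/2}.\tag{3}$$

*The new weights are admissible.* Differentiating the finite sum that defines $m_u$ gives
$$\frac{\partial m_u}{\partial h}=\sum_{z\in V}\theta_z\operatorname{Cov}(\sigma_u,\sigma_z)\ \ge\ \sum_{z\in V}\operatorname{Cov}(\sigma_u,\sigma_z)\ \ge\ 0.\tag{4}$$
By (2), the ratio $(x_1\cdot y_u)/(x_0\cdot y_u)$ is therefore nondecreasing in $h$. The same holds at $v$, so $\tilde f$ is admissible.

*The covariance is small on average.* If $u$ and $v$ lie in different components of $H-e$, then $c=0$. Otherwise their distance in $H-e$ is at least $\ell(e)-1$, so Lemma 5 and (4) give $\ell(e)\,c\le\partial m_u/\partial h$. Since $0\le m_u\le1$, in both cases
$$\int_0^\delta c\,dh\le\frac1{\ell(e)}.\tag{5}$$

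*The covariance controls the loss.* Let $D=x_1-x_0$. Then $x_{\sigma_z}=p_z+(\sigma_z-m_z)D$, and so
$$\begin{aligned}
\alpha&:=\frac{Y(H,f)}{Y(H-e,f)}=\mathbb E[x_{\sigma_u}\cdot x_{\sigma_v}]=p_u\cdot p_v+|D|^2c,\\[2pt]
\beta&:=\frac{Y(H-e,\tilde f)}{Y(H-e,f)}=\mathbb E\big[(x_{\sigma_u}\cdot y_u)(x_{\sigma_v}\cdot y_v)\big]=|p_u||p_v|+(D\cdot y_u)(D\cdot y_v)\,c.
\end{aligned}$$
By (1), $|D|^2=w+w/(q-1)\le2w$. Cauchy–Schwarz gives $\alpha-\beta\le2|D|^2c\le4wc$, and (3) gives $\beta\ge1/(1+w)$. Hence
$$\ln\frac\alpha\beta\le\frac{\alpha-\beta}{\beta}\le4w(1+w)\,c.$$
Integrate and use (5). ∎

**Proof of Theorem 2.** Start with $H=G$ and the admissible weights $f_v(i)=\mu_i\exp(h\mathbf 1_{\{i=1\}})$. For $h\ge0$ we have $Y\le Y(G,f)$.

Cut all the edges using Lemma 6, in any order. At the end, each vertex $v$ is isolated and has received $d$ unit vectors $y_{v,1},\dots,y_{v,d}$, with all $x_i\cdot y_{v,k}>0$. The final partition function is a product over the vertices. For $h\ge0$, the factor of $v$ is at most
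$$e^h\sum_{i=0}^1\mu_i\prod_{k=1}^d(x_i\cdot y_{v,k})\ \le\ \frac{e^h}{d}\sum_{k=1}^d\sum_{i=0}^1\mu_i(x_i\cdot y_{v,k})^d\ \le\ e^h\Phi,$$
by AM–GM and the definition of $\Phi$.

When we add the inequalities of Lemma 6 over all edges, the logarithms telescope. We obtain
$$\delta\ln Y\ \le\ \int_0^\delta\ln Y(G,f)\,dh\ \le\ \int_0^\delta n(h+\ln\Phi)\,dh+4w(1+w)\tau .$$
Thus, for every $\delta>0$,
$$\frac1n\ln Y-\ln\Phi\ \le\ \frac\delta2+\frac{4w(1+w)\tau}{\delta n}.$$
The infimum of the right side is $\sqrt{8w(1+w)\tau/n}$. Together with Lemmas 3 and 4, this proves the theorem. ∎

## 5. Proof of Theorem 1

By Theorem 2 it suffices to show that $\tau/n\to0$. Fix $g$, and assign each edge with $\ell(e)<g$ to a shortest cycle through it. The edges assigned to any one cycle contribute at most $1$ to $\tau$. Every other edge contributes at most $1/g$. Hence
$$\frac\tau n\le\frac{L(G,g)}{n}+\frac d{2g}.$$
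Since $g$ is arbitrary, $\tau/n\to0$ along every essentially large girth sequence.

It remains to recall the standard fact that random regular graphs have essentially large girth almost surely. Let $G_n$ be a uniformly random $d$-regular graph on $n$ vertices, with $dn$ even. It is distributed as a uniform pairing of $dn$ half-edges conditioned on being simple, an event whose probability is bounded away from zero [2]. Any $k$ prescribed pairs occur with probability $O(n^{-k})$. So the expected number of copies of a fixed graph $J$ in $G_n$ is $O(n^{v(J)-e(J)})$.

A union of two cycles has at least as many edges as vertices, so $\mathbb E[L(G_n,g)^2]=O(1)$ for each $g$. Markov's inequality gives
$$\mathbb P\big(L(G_n,g)\ge n^{2/3}\big)=O(n^{-4/3}).$$
By the Borel–Cantelli lemma, almost surely $L(G_n,g)/n\to0$ for every $g$, however the graphs $G_n$ are coupled. ∎

## References

1. F. Bencs, M. Borbényi and P. Csikvári, *Random cluster model on regular graphs*, Comm. Math. Phys. 399 (2023), 203–248. arXiv:2205.06565.
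2. B. Bollobás, *A probabilistic proof of an asymptotic formula for the number of labelled regular graphs*, European J. Combin. 1 (1980), 311–316.
3. V. H. Can and R. van der Hofstad, *Random cluster models on random graphs*, arXiv:2503.17636.
4. S. Chatterjee, *Absence of replica symmetry breaking in the random field Ising model*, Comm. Math. Phys. 337 (2015), 93–102.
5. M. Chertkov and V. Chernyak, *Loop series for discrete statistical models on graphs*, J. Stat. Mech. (2006), P06009.
6. A. Dembo and A. Montanari, *Ising models on locally tree-like graphs*, Ann. Appl. Probab. 20 (2010), 565–592.
7. A. Dembo, A. Montanari and N. Sun, *Factor models on locally tree-like graphs*, Ann. Probab. 41 (2013), 4162–4213.
8. A. Dembo, A. Montanari, A. Sly and N. Sun, *The replica symmetric solution for Potts models on $d$-regular graphs*, Comm. Math. Phys. 327 (2014), 551–575.
9. H. Du and Y. Zhou, *Characterizing the limiting critical Potts measures on locally regular-tree-like expander graphs*, arXiv:2505.24283.
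10. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, *Correlation inequalities on some partially ordered sets*, Comm. Math. Phys. 22 (1971), 89–103.
11. T. Helmuth, M. Jenssen and W. Perkins, *Finite-size scaling, phase coexistence, and algorithms for the random cluster model on random graphs*, Ann. Inst. Henri Poincaré Probab. Stat. 59 (2023). arXiv:2006.11580.
12. J. L. Lebowitz, *Bounds on the correlations and analyticity properties of ferromagnetic Ising spin systems*, Comm. Math. Phys. 28 (1972), 313–321.
13. C. M. Newman, *Normal fluctuations and the FKG inequalities*, Comm. Math. Phys. 74 (1980), 119–128.
14. B. Simon, *Correlation inequalities and the decay of correlations in ferromagnets*, Comm. Math. Phys. 77 (1980), 111–126.
15. A. Sly and N. Sun, *Counting in two-spin models on $d$-regular graphs*, Ann. Probab. 42 (2014), 2383–2416.
16. E. Sudderth, M. Wainwright and A. Willsky, *Loop series and Bethe variational bounds in attractive graphical models*, Advances in Neural Information Processing Systems 20 (2007), 1425–1432.
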